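\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\qed}{\hfill $\Box$ \bigbreak}
\newenvironment{proof}{\noindent {\bf Proof.}}{\qed}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{{\bf Tight Bounds on Advice for Fast Election\\ in Anonymous Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To elect a leader in an anonymous network, every node must output the port numbers of a simple path to one common node. This takes at least $\phi$ rounds, where $\phi$ is the election index of the network, and it requires some advice: a binary string given to all nodes at the start. For election in time $\phi$ in $n$-node networks, Dieudonn\'e and Pelc proved that $O(n\log n)$ bits of advice suffice, and gave lower bounds smaller by polylogarithmic factors. They asked what happens between time $\phi$ and time $D+\phi$, where $D$ is the diameter.

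We show that the minimum size of advice for time $\phi$ is $\Theta(n\log(n/\phi))$, for every $1\le\phi\le n/5$. For time $\phi+t\le n/5$ it is $\Theta(n+n\log(n/\phi)/(t+1))$, provided that $\phi\ge\min(2t+1,3\log n)$.

We then take the diameter into account. For $0\le t<D$, let $k=\lfloor\log_2\frac{D}{D-t}\rfloor+1$. Up to polylogarithmic factors, the minimum size of advice for time $\phi+t$ is $D(n/D)^{1/k}$. This holds for every $t$ when $D$ is polylogarithmic, and for every $D\le n/\log^2n$ when $t=\lceil\beta D\rceil$ with a fixed $\beta<1$. Finally, for time exactly $D+\phi$, networks of election index 1 need $\Theta(\log D)$ bits, which answers another question of Dieudonn\'e and Pelc.
\end{abstract}

\section{Introduction}

{\bf Background.}
In leader election, the nodes of a network have to agree on one of them. When nodes have no identifiers, they can be told apart only by what they see around them, and a node can designate the leader only by describing a route to it. A node that stops early has seen little of the network, so much of this route must come from knowledge supplied in advance. Dieudonn\'e and Pelc \cite{DP} began the study of this tradeoff between time and knowledge in arbitrary anonymous networks. We close the gap in their bounds for the shortest possible time, and we treat the range of times that they left open.

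\medskip\noindent
{\bf Model and Problem Description.}
The model is that of \cite{DP}. A network is a simple connected undirected graph with $n\ge3$ unlabeled nodes. The edges at a node of degree $d$ carry port numbers $0,\dots,d-1$. The {\em port sequence} of a walk is $(p_1,q_1,\dots,p_j,q_j)$, where the walk leaves by port $p_i$ and arrives by port $q_i$ on its $i$th edge. Each node must output the port sequence of a simple path starting at itself, and all these paths must have the same last node, the {\em leader}.

Algorithms are deterministic and run in the $\mathcal{LOCAL}$ model: rounds are synchronous, and neither messages nor local computations are restricted. An oracle that knows the graph gives one binary string, the {\em advice}, to all nodes. Its length is the {\em size of advice}.

The {\em view} $\cB^r(v)$ of a node $v$ at depth $r$ records the port sequence and the degree of the last node of every walk of length at most $r$ from $v$. (It is called the augmented truncated view in \cite{DP}.) A node can learn $\cB^r(v)$ in $r$ rounds, and everything it does up to round $r$ is a function of this view and of the advice. A graph $G$ is {\em feasible} if the views of all its nodes are distinct at some depth. The least such depth is the {\em election index} $\phi(G)\ge1$. It is the minimum time of election when the map of $G$ is known \cite[Proposition 2.1]{DP}.

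We study two quantities, each minimized over all algorithms and oracles.
\begin{itemize}
\item $A(n,\phi,t)$ is the size of advice needed for election in time $\phi+t$ in all $n$-node graphs with election index $\phi$.
\item $A^*(n,D,t)$ is the size of advice needed for election in time $\phi(G)+t$ in all feasible graphs $G$ with at most $n$ nodes and diameter at most $D$.
\end{itemize}
Logarithms are binary, and $n$ is assumed to be sufficiently large.

\medskip\noindent
{\bf Our results.}
The bounds of \cite{DP} for minimum time are $A(n,\phi,0)=O(n\log n)$, $A(n,1,0)=\Omega(n\log\log n)$, and $A(n,\phi,0)=\Omega(n(\log\log n)^2/\log n)$ for $\phi>1$. We prove that
\[
A(n,\phi,0)=\Theta\big(n\log(n/\phi)\big)\qquad\text{for all }1\le\phi\le n/5 .
\]
Thus $n\log n$ is the right order for $\phi\le n^{1-\varepsilon}$, while for $\phi=n^{1-o(1)}$ both earlier bounds can be improved. It also follows that election in time $\tau\le n/5$, in all $n$-node graphs for which it is possible, needs $\Theta(n\log(n/\tau))$ bits. This is the quantity singled out in \cite{DP} as the central problem. More generally (Corollary \ref{cor}),
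\[
A(n,\phi,t)=\Theta\Big(n+\frac{n\log(n/\phi)}{t+1}\Big)\qquad\text{if }\phi+t\le n/5\text{ and }\phi\ge\min(2t+1,3\log n).
\]

The open question that concludes \cite{DP} concerns times strictly between $\phi$ and $D+\phi$. For $0\le t<D$ put
\[
k=k(D,t)=\Big\lfloor\log\frac{D}{D-t}\Big\rfloor+1 .
\]
We prove that $A^*(n,D,t)=O(D(n/D)^{1/k}\log^2n)$ (Theorem \ref{ub2}). Theorem \ref{lb3} matches this up to polylogarithmic factors in two cases:
\begin{itemize}
\item for all $t<D$, when $D$ is polylogarithmic in $n$;
\item for all $D\le n/\log^2n$, when $t/D$ stays a constant below the next threshold $1-2^{-k}$.
\end{itemize}
For small diameter, the size of advice is therefore about $n$ for $t<D/2$, about $n^{1/2}$ for $D/2\le t<3D/4$, about $n^{1/3}$ for $3D/4\le t<7D/8$, and so on.

For time $D+\phi+1$, advice of size $O(\log\phi)$ suffices, and it is asked in \cite{DP} whether this remains true for time $D+\phi$. It does not: $\Omega(\log D)$ bits are needed already for $\phi=1$ (Theorem \ref{lb4}). This matches the upper bound $O(\log D+\log\phi)$ of \cite{DP}.

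\medskip\noindent
{\bf Related work.}
Views and the feasibility of election go back to Yamashita and Kameda \cite{YK}. Glacet, Miller and Pelc \cite{GMP} studied time versus advice in anonymous trees. Among other results, they obtained a linear lower bound for short times, akin to our Theorem \ref{lb2}. Gorain, Miller and Pelc \cite{GoMP} compared four versions of election in minimum time, with bounds expressed in the maximum degree. The closest work is \cite{DP}. From it we take the plan of sending a tree to the nodes and letting them locate themselves on it, and the use of port numbers in cliques as labels.

Miller and Pelc \cite{MP} proved that finding the largest label in a labeled ring, in time equal to the diameter, needs $\Theta(\log D)$ bits. Theorem \ref{lb4} combines their idea of closing a segment into a shorter ring with Ramsey's theorem, used in the manner of Naor and Stockmeyer \cite{NS}. Ramsey's theorem enters because our leader is not prescribed.

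The repeated sampling behind Theorem \ref{ub2}, with its thresholds $1-2^{-k}$, is adapted from the diameter approximation of Cairo, Grossi and Rizzi \cite{CGR}. Graphs whose nodes are short tuples appear, with different thresholds, in hardness proofs for that problem \cite{DLV}. Discarding the largest part of a split class, as in Lemma \ref{quiet}, is an idea of Hopcroft \cite{Ho}.

\section{Preliminaries}

If $\pi$ is the port sequence of a walk from $v$, then $v\pi$ denotes the last node of this walk. Port sequences can be followed backwards, so $u\pi=v\pi$ implies $u=v$. An immediate return along an edge is visible in a port sequence, as $p_{i+1}=q_i$. To {\em reduce} a sequence is to cancel such returns until none is left. A walk inside a tree reduces to a simple path. The view $\cB^r(v)$ is determined by its restriction to reduced walks.

Write $u\sim_i v$ if $\cB^i(u)=\cB^i(v)$, and let $[v]_i$ be the class of $v$. We use the following standard facts.
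\begin{enumerate}
\item[(V1)] We have $u\sim_{i+1}v$ if and only if $u$ and $v$ have equal degrees and, for each port $p$, the edges leaving $u$ and $v$ by $p$ arrive by equal ports at $\sim_i$-equivalent nodes. Hence, once two consecutive relations coincide, so do all later ones. In a graph with election index $\phi$, each of $\sim_1,\dots,\sim_\phi$ thus strictly refines its predecessor, and $\phi<n$.
\item[(V2)] If $\dist(v,z)\le j$, then $|[z]_{i+j}|\le|[v]_i|$. Indeed, following the port sequence of a shortest path from $z$ to $v$ maps $[z]_{i+j}$ injectively into $[v]_i$. In particular, a node within distance $j$ of a node of unique degree has a unique view at depth $j$.
\end{enumerate}

Let $S$ be a nonempty set of nodes, numbered in some way. In the forest $F_S$, the roots are the nodes of $S$, and the parent of any other node $v$ is the neighbor closer to $S$ that has the smallest port at $v$. Let $\pi_S(v)$ be the port sequence of the path from $v$ to its root. The {\em $S$-address} of $v$ consists of the number of this root and of $\pi_S(v)$. Distinct nodes have distinct addresses, and the address of a node determines those of its ancestors.
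\begin{enumerate}
\item[(F1)] Suppose that $S$ is a union of $\sim_\ell$-classes and that their views can be recognized. Then $\cB^{\ell+j}(v)$ shows whether $\dist(v,S)\le j$ and, if so, it determines $\pi_S(v)$.
\item[(F2)] For each $t\ge0$ there is a residue $r$ such that $X=S\cup\{v:\dist(v,S)\equiv r \pmod{t+1}\}$ has at most $|S|+n/(t+1)$ nodes. Every node reaches $X$ in at most $t$ steps towards its root.
\end{enumerate}
A set is {\em $t$-dominating} if every node is within distance $t$ of it. By (F2) with $|S|=1$, there is such a set of size at most $1+n/(t+1)$.

A {\em key} is a view at depth at most $n$, or an address, in any graph with at most $n$ nodes. There are $U=2^{O(n^2\log n)}$ keys, and a node that knows $n$ can list them in a canonical order. The next proposition collects two standard hashing arguments, cf.\ \cite{FKS,KS}.

\begin{proposition}\label{hash}
\begin{enumerate}
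\item For any set of at most $4n$ keys there is a function, described by $O(\log n)$ bits, that maps them to distinct {\em fingerprints} of $O(\log n)$ bits.
\item Let distinct keys $\kappa_1,\kappa_2,\dots$ be assigned binary strings $w_1,w_2,\dots$ of total length $b\le n^2$. There is a {\em dictionary} of $b+O(\log n)$ bits from which, given $\kappa_i$, one can compute a string with prefix $w_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The product of the differences between the ranks of the given keys has $O(n^2\log U)$ prime divisors. So some prime $p=n^{O(1)}$ does not divide it. Take ranks modulo $p$.

2. Assume $b\ge1$. Consider binary tables with one row per key and $n^2$ columns. There are at most $(2Un^2)^b$ ways to prescribe $b$ entries, and a random table satisfies a given prescription with probability $2^{-b}$. By the union bound, some list of $\lceil 2^bb\ln(2Un^2)\rceil+1$ tables contains a suitable table for every prescription. The dictionary consists of $n$, $b$, and a position in the lexicographically first such list.
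\end{proof}

Dictionaries will only hold strings of known length or numbers in unary, so the prefix can always be recognized. We also need the following consequence of Shearer's lemma.

\begin{proposition}[\cite{Fi}, see also {\cite[Theorem 1.2]{GLSS}}]\label{shearer}
Let each of $q$ events be determined by a subset of a family of independent random variables, with every variable in at most $k$ of the subsets. If each event has probability at most $p$, then their intersection has probability at most $p^{q/k}$.
\end{proposition}

\section{Election in minimum and near-minimum time}

We begin with the algorithm. The advice describes a subtree of the graph, the {\em backbone}, whose root will be the leader. We first show that the backbone can be written in about $n$ bits, and that an address is enough to find a simple path to its root.

It then remains to tell the nodes where they are. When $\phi$ is large, there is a depth at which very few nodes split off from their classes. Every node either sees one of these few nodes, and needs only to be told which one, or is the sole member of its class that sees none. Nodes of the second kind will cost $O(n)$ bits in total.

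\begin{lemma}\label{backbone}
For any sets of nodes $\emptyset\ne S\subseteq Z$, there is a subtree $Y$ of the graph that contains $Z$, has at most $3|Z|$ edges outside $F_S$, and can be encoded, with its port numbers, in $O(n+|Z|\log n)$ bits.
\end{lemma}

\begin{proof}
List $Z$ as $z_1,z_2,\dots$, starting with $S$, in such a way that each tree of $F_S$ after the first is adjacent to an earlier tree. For $i\ge2$ define a simple path $W_i$ from $z_i$ to an earlier node of the list. If $z_i\in S$, it goes down the tree of $z_i$, crosses one edge, and goes up an earlier tree. Otherwise it goes up to the root of $z_i$. So $W_i$ consists of at most two shortest paths of the graph, both in $F_S$, and at most one other edge.

Start with the tree $\{z_1\}$. In stage $i$, follow $W_i$ up to its first node at distance at most 2 from the current tree, continue by a shortest path to that tree, and add the resulting path. This keeps a tree, and adds at most three edges outside $F_S$.

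Call all but the last three nodes of an added path {\em remote}. They lie on $W_i$, at distance at least 3 from the previous tree. Hence remote nodes of different stages have no common neighbor. Since any node has at most three neighbors on a shortest path, it has at most six remote neighbors. The degrees of all remote nodes therefore sum to at most $6n$.

Number the nodes of $Y$ in order of insertion. For each stage, write the length of the added path, the number of its last node, and its port sequence. Ports at remote nodes are written in unary, which takes at most $12n$ bits overall. Everything else takes $O(\log n)$ bits per stage.
\end{proof}

\begin{lemma}\label{route}
Let $Y$ be as in Lemma \ref{backbone}, rooted at $z_1$. There is advice of size $O(n+|Z|\log n)$ that describes $Y$ and lets every node that knows its $S$-address output a simple path to $z_1$.
\end{lemma}

\begin{proof}
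Call $y\in Y$ a {\em gate} if $y\in S$ or if the edge from $y$ to its parent in $F_S$ is not in $Y$. Deleting from $Y$ the edges outside $F_S$ leaves at most $3|Z|+1$ components, each with exactly one gate. Take fingerprints of the $n$ addresses. The advice contains $Y$ and, for every gate, its number in $Y$ and the fingerprint of its address.

From its address, a node $v$ finds the first gate $g$ on its path in $F_S$. It forms the port sequence that goes to $g$ in $F_S$ and then to $z_1$ in $Y$, and outputs its reduction. Let $y$ be the first node of $Y$ on the path from $v$ to $g$. The part from $y$ to $g$ lies in $Y$, because no node before $g$ is a gate. So the whole walk lies in the tree formed by $Y$ and the path from $v$ to $y$, and its reduction is a simple path.
\end{proof}

The next lemma is where a large election index helps.

\begin{lemma}\label{quiet}
In an $n$-node graph with election index $\phi$, there are a depth $1\le \ell\le\lceil\phi/2\rceil$ and a nonempty union $S$ of $\sim_\ell$-classes such that $|S|\le(4n/\phi)^2$, and every $\sim_\ell$-class has at most one node at distance more than $\phi-\ell$ from $S$.
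\end{lemma}

\begin{proof}
For $1\le i\le\phi$, each class at depth $i-1$ is a union of classes at depth $i$, its {\em parts}. Declare one largest part {\em major} and the others {\em minor}. Classes at different depths are regarded as different objects. Each minor class raises the number of classes by one, so there are fewer than $n$ minor classes in all.

Let $M=4n/\phi>1$, and call a class {\em large} if it has at least $M$ nodes. From a large minor class, pass repeatedly to the major part for as long as that part is large. This ends at a large class with no large part. Such classes are pairwise disjoint. Different starting classes give different ends, because the start is the last minor class in the chain of classes leading to the end. Hence there are at most $n/M$ large minor classes.

Fewer than $n/M$ depths have $M$ or more minor classes. Since $2n/M=\phi/2$, some depth $\ell\le\lceil\phi/2\rceil$ has fewer than $M$ minor classes, none of them large. Let $S$ be their union. Then $|S|\le M^2$, and $S\neq\emptyset$ by (V1).

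Let $u\sim_\ell v$ with $u\ne v$, and let $i$ be the first depth at which their views differ. Then $\ell<i\le\phi$. Applying (V1) $i-\ell$ times gives a port sequence $\pi$ with $i-\ell$ edges such that $u\pi\sim_{\ell-1}v\pi$ and $u\pi\not\sim_\ell v\pi$. One of $u\pi$ and $v\pi$ is in a minor class at depth $\ell$. So $u$ or $v$ is within distance $\phi-\ell$ of $S$.
\end{proof}

\begin{theorem}\label{ub1}
For all $1\le\phi<n$ and $t\ge0$, we have $A(n,\phi,t)=O\big(n+\frac{n\log(n/\phi)}{t+1}\big)$.
\end{theorem}

\begin{proof}
We may assume $t\le n$. The advice starts with $n$, $\phi$ and $t$, and every node $v$ acquires $\cB^{\phi+t}(v)$.

Suppose first that $\phi\le n^{2/3}$. Let $S=Z$ be a $t$-dominating set of size at most $1+n/(t+1)$. Take fingerprints of all views at depth $\phi$, and list those of the nodes of $S$. By (F1), every node finds its $S$-address, and Lemma \ref{route} applies. The advice has size $O(n+n\log n/(t+1))$, and $\log n\le3\log(n/\phi)$.

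Now let $\phi>n^{2/3}$. Take $\ell$ and $S$ from Lemma \ref{quiet}, so that $|S|\le16n^{2/3}$, and put $\rho=\lfloor\phi/10\rfloor$. Note that $\ell+3\rho\le\phi$. Call a node {\em near} if it is within distance $\phi-\ell$ of $S$, and {\em far} otherwise. Far nodes lie in distinct $\sim_\ell$-classes, so
\begin{equation}\label{sum}
\sum_{v\text{ far}}|[v]_\ell|\le n .
\end{equation}
A far node $v$ is {\em heavy} if $|[v]_\ell|>\log n$, and {\em light} otherwise. By (\ref{sum}), at most $n/\log n$ nodes are heavy.

Choose a maximal set of light nodes at pairwise distances more than $\rho$. It has $O(n/\rho)$ elements, because the balls of radius $\lfloor\rho/2\rfloor$ around them are disjoint. Let $S'$ be the union of their $\sim_\ell$-classes. Then $|S'|=O(n^{1/3}\log n)$, and every light node is within distance $\rho$ of $S'$.

Let $Z$ consist of $S$, $S'$ and the heavy nodes. As $|Z|=O(n/\log n)$, the advice of Lemma \ref{route} for $S$ and $Z$ has size $O(n)$. Add to it $\ell$ and a fingerprint function for all views of the graph at depths $\ell$, $\ell+\rho$ and $\phi$. Add also the lists of $S$, of $S'$ and of the heavy nodes, giving for each listed node its three fingerprints and its number in $Y$. This takes $O(n)$ bits. By (F1), every node now knows whether it is near, heavy or light. We describe the action of each kind of node and the further advice it uses.

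\smallskip\noindent
{\em Heavy nodes.} A heavy node finds itself in the list and outputs its path in $Y$ to the root.

\smallskip\noindent
{\em Near nodes.} Let $X$ be the set given by (F2) for $S$ and $t$. The advice contains the residue defining $X$, and a dictionary that assigns to $\cB^\phi(x)$, for $x\in X$, the number of the root of $x$ in $F_S$. Its size is
\[
|X|\lceil\log|S|\rceil+O(\log n)=O\Big(n+\frac{n\log(n/\phi)}{t+1}\Big).
\]
A near node $v$ computes $\pi_S(v)$ by (F1). It knows which of its ancestors are in $X$. One of them, $x$, is within distance $t$, so $v$ knows $\cB^\phi(x)$ and looks up their common root. It now has its $S$-address and applies Lemma \ref{route}.

\smallskip\noindent
{\em Light nodes.} A light node $v$ computes $\pi_{S'}(v)$ by (F1). Let $z$ be its root in $F_{S'}$. Since $\ell+3\rho\le\phi$, node $v$ knows $\cB^{\ell+2\rho}(z)$. By (V2), at most $|[v]_\ell|$ nodes in the list of $S'$ have the view $\cB^{\ell+\rho}(z)$. A second dictionary assigns to $\cB^\phi(v)$ the rank of $z$ among them, in unary. By (\ref{sum}) its size is $O(n)$. Thus $v$ identifies $z$ in the list.

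Let $T_z$ be the tree of $F_{S'}$ rooted at $z$, cut at depth $\rho$. Its nodes correspond to the walks $\pi$ from $z$, of length at most $\rho$, whose reverse is $\pi_{S'}(z\pi)$. By (F1), $v$ can reconstruct $T_z$ from $\cB^{\ell+2\rho}(z)$, and it knows its own position there. Let $e_z$ be the last node of $T_z$ on the path in $Y$ from $z$ to the root. For each $z\in S'$, the advice gives the number of $e_z$ in $Y$ and its rank in $T_z$, in the lexicographic order of port sequences. This takes $O(|S'|\log n)$ bits. Node $v$ outputs the path to $e_z$ in $T_z$, followed by the path in $Y$ from $e_z$ to the root. By the choice of $e_z$, this path is simple.

\smallskip
All nodes elect the root of $Y$, and the advice has the stated size.
\end{proof}

We turn to lower bounds. Output paths may wander through the graph, so we arrange for a single port number to carry the information. The graph consists of blocks joined at one cut node, and a path that leaves a block reveals which block it came from. There will be many nodes whose views are unique and yet say nothing about their block. Latin squares provide many ways of distributing these views among the blocks.

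\begin{theorem}\label{lb1}
If $2t+1\le\phi\le n/64$, then $A(n,\phi,t)=\Omega\big(\frac{n\log(n/\phi)}{t+1}\big)$.
\end{theorem}

\begin{proof}
Write $[m]=\{0,\dots,m-1\}$, and let
\[
N=\Big\lfloor\Big(\frac{n}{8\phi}\Big)^{1/3}\Big\rfloor\ge2,\qquad R=\Big\lfloor\frac{n}{4N^2(2t+1)}\Big\rfloor\ge2N .
\]
For each sequence $L=(L_r)_{r\in[R]}$ of Latin squares $L_r:[N]^2\to[N]$ we define a graph $G_L$.

It has a node $o$, the {\em apex}. For every {\em block} $a\in[N]$ and {\em color} $i\in[N]$ it has a left {\em hub} $u_{a,i}$ and a right hub $w_{a,i}$. From each hub starts a path of length $\phi-2t-1$, its {\em tail}, which ends at its {\em fork}. (If $\phi=2t+1$, the fork is the hub itself.) The fork of a hub of color $i$ is joined to $o$ by one path of length $2t+1$ and by $i$ paths of length $2t+2$. The tail and these paths, without $o$, form a tree, the {\em gadget} of the hub.

For every $(r,i,j)\in[R]\times[N]^2$, a path of length $2t+2$, the {\em link} $(r,i,j)$, joins $u_{a,i}$ to $w_{a,j}$, where $a=L_r(i,j)$. All the paths described have new inner nodes. Since $L_r$ is a Latin square, each hub is an end of exactly one link for each $r$. A gadget or link belongs to the block of its hubs, and every path between different blocks passes through $o$.

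The link $(r,i,j)$ has port $r$ at both its hubs. At its inner nodes, port 0 leads left and port 1 leads right. A tail of positive length starts with port $R$, and at its other nodes port 0 leads towards the hub. The remaining ports in a gadget are fixed in a way that depends only on the color.

Each gadget has at most $N\phi$ nodes, so the gadgets have at most $2N^3\phi\le n/4$ nodes. The links have at most $n/4$ inner nodes. Complete the graph to $n$ nodes by attaching $P\ge n/2-1$ leaves to $o$, on ports $0,\dots,P-1$. The other ports at $o$ are fixed independently of $L$. Every node other than $o$ has degree at most $R+N<P$.

\begin{claim}
The election index of $G_L$ is $\phi$.
\end{claim}

All nodes except the inner nodes of links are within distance $\phi$ of $o$, so by (V2) their views at depth $\phi$ are unique. An inner node of the link $(r,i,j)$ is within distance $2t+1$ of both its hubs, and hence within distance $\phi$ of both their forks. Its view shows its position on the link and the port $r$. The degrees of the two forks give $i$ and $j$. So all views at depth $\phi$ are distinct.

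Now take the leftmost inner nodes of the links $(0,0,0)$ and $(0,0,1)$. A reduced walk of length at most $\phi-1$ from either of them does not reach $o$. It reaches a fork only by going straight to the adjacent left hub and along its tail, since any other way takes at least $(2t+1)+(\phi-2t-1)$ steps. This hub has color 0 in both cases. Until a walk reaches a fork, the ports and degrees that it meets depend only on the ports that it chooses. So the two nodes have equal views at depth $\phi-1$, which proves the claim.

\begin{claim}\label{blind}
The view at depth $\phi+t$ of the midpoint of the link $(r,i,j)$ does not depend on $L$.
\end{claim}

A reduced walk from the midpoint first meets a hub after $t+1$ steps. This hub has color $i$ on the left and color $j$ on the right. If the walk continues in the gadget, it has at most $\phi-1$ steps left. It cannot reach $o$, so it stays in the gadget, which depends only on the color. If it takes another link, it needs at least $3(t+1)+(\phi-2t-1)>\phi+t$ steps in total to reach a further fork. What it meets is then determined by the ports that it chooses. This proves the claim.

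\smallskip
Fix an algorithm working in time $\phi+t$. By Claim \ref{blind}, the output of the midpoint of the link $(r,i,j)$ is a function of $(r,i,j)$ and of the advice. If this output contains a number that is at least $P$, then the first such number is the port by which the path enters $o$, and this port determines the block $L_r(i,j)$. Otherwise the path avoids $o$, and $L_r(i,j)$ is the block of the leader. Hence $L$ is determined by the advice and one element of $[N]$.

The number $\Lambda$ of Latin squares of order $N$ is at least $N!\,(N-1)!\cdots1!$ \cite{Ha}. So $\Lambda\ge N$ and $\log\Lambda=\Omega(N^2\log N)$. At least $\Lambda^R/N\ge\Lambda^{R-1}$ advice strings are used. As $R\ge4$, one of them has length at least
\[
(R-1)\log\Lambda-1\ge\frac R2\log\Lambda=\Omega(RN^2\log N)=\Omega\Big(\frac{n\log(n/\phi)}{t+1}\Big).
\]
\end{proof}

\begin{theorem}\label{lb2}
If $\phi\ge3\log n$ and $\phi+t\le n/5$, then $A(n,\phi,t)=\Omega(n)$.
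\end{theorem}

\begin{proof}
Let $\tau=\phi+t$ and $m=n-1-2\phi$. Take a path $v_0,\dots,v_m$, and attach to $v_0$ two paths of length $\phi$ whose ports are identical except at $v_0$. All ports are fixed except at $v_1,\dots,v_{m-1}$. Let $b_i\in\{0,1\}$ be the port at $v_i$ that leads to $v_{i+1}$.

The ends of the two short paths have equal views at depth $\phi-1$. At depth $\phi$, the nodes within distance $\phi$ of $v_0$ have unique views by (V2). Among the others, those within distance $\phi$ of $v_m$ are identified by their distance to the nearest leaf. If $\phi<i<j<m-\phi$ and $v_i\sim_\phi v_j$, then either $b_{j+h}=b_{i+h}$ for all $1\le h\le\phi$, or $b_{j+h}=1-b_{i-h}$ for all such $h$. In both cases $\phi$ bits are determined by bits of smaller index. For random bits, this happens for some pair with probability at most $n^22^{-\phi}\le1/2$. So at least $2^{m-2}$ bit strings give election index $\phi$.

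The paths output by $v_0$ and $v_m$ together cover $v_0,\dots,v_m$, so these two outputs determine all the bits. The outputs are in turn determined by the advice and by the first and last $\tau$ bits. Hence at least $2^{m-2-2\tau}\ge2^{n/5-3}$ advice strings are used.
\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item If $\phi+t\le n/5$ and $\phi\ge\min(2t+1,3\log n)$, then $A(n,\phi,t)=\Theta\big(n+\frac{n\log(n/\phi)}{t+1}\big)$. In particular, $A(n,\phi,0)=\Theta(n\log(n/\phi))$ for $1\le\phi\le n/5$.
\item For $1\le\tau\le n/5$, the minimum size of advice for election in time $\tau$ in all $n$-node graphs with election index at most $\tau$ is $\Theta(n\log(n/\tau))$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. The upper bound is Theorem \ref{ub1}. If $\phi<3\log n$, then $2t+1\le\phi$, the second term is $\Omega(n)$, and Theorem \ref{lb1} suffices. If $\phi\ge3\log n$, Theorem \ref{lb2} gives the first term. Theorem \ref{lb1} gives the second term unless $\phi\le2t$ or $\phi>n/64$, and in these cases that term is $O(n)$.

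2. For the lower bound take $\phi=\tau$. For the upper bound use Theorem \ref{ub1} with $t=\tau-\phi$, and note that $\log(n/\phi)\le\log(n/\tau)+t$.
\end{proof}

\noindent
{\bf Remark.} For large $t$, some lower limit on $\phi$ is necessary in part 1. A graph of diameter $\Omega(n)$ has $\Omega(n)$ runs of five consecutive BFS layers of bounded total size, and the nodes in their middle layers have boundedly many views at depth 1. So graphs with $\phi=1$ have diameter $o(n)$, and for $t=\lfloor n/10\rfloor$ constant advice suffices, by \cite[Theorem 4.1]{DP}.

\section{Election in intermediate time}

In this section the extra time $t$ is compared with the diameter. Let $0\le t<D<n$. The integer $k=k(D,t)$ is characterized by
\[
2^{k-1}(D-t)\le D<2^k(D-t).
\]
In time $\phi+t$, a node can identify all nodes within distance $t$. So it is enough for the advice to describe a connected $t$-dominating set, and we show that a small one exists.

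\begin{theorem}\label{ub2}
$A^*(n,D,t)=O\big(D(n/D)^{1/k}\log^2n\big)$.
\end{theorem}

\begin{proof}
Let $K$ be the minimum size of a $t$-dominating set that induces a connected subgraph. The advice contains $n$, $\phi$, $t$, a fingerprint function for all views at depth $\phi$, and a rooted spanning tree of such a set, with its ports and the fingerprints of its nodes. This takes $O(K\log n)$ bits. By (F1), each node finds a shortest path to the set, identifies its last node, and continues in the tree to the root. The resulting path is simple.

Put $\lambda=1+\ln n$. It suffices to prove $K^k\le n(\lambda D)^{k-1}$. This is clear for $k=1$, so let $k\ge2$. We use two observations. First, every $t$-dominating set has at least $K/D$ nodes, since we can join all its nodes to one of them by shortest paths. Second, given at most $n$ subsets of an $m$-element set, each of size at least $c>0$, the greedy algorithm finds a set of size at most $\lambda m/c$ that meets them all.

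Let $\delta=D-t$ and $\rho_j=(2^j-1)\delta$. Then $\rho_{j+1}=2\rho_j+\delta$, and $\rho_j\le t$ for $j\le k-1$. For $1\le j\le k-1$ we construct a $\rho_j$-dominating set $S_j$ with
\[
|S_j|\le\frac{\lambda n}{K}\Big(\frac{\lambda D}{K}\Big)^{j-1}.
\]
Every ball of radius $\delta$ is connected and $t$-dominating, so it has at least $K$ nodes. The second observation gives $S_1$.

Given $S_j$ with $j\le k-2$, let $X_v$ be the set of nodes of $S_j$ within distance $\rho_{j+1}$ of a node $v$. This set is $t$-dominating. Indeed, for any node $w$, go $\rho_j+\delta$ steps from $v$ along a shortest path to $w$, stopping if $w$ is reached. Some $x\in S_j$ is within distance $\rho_j$ of the node reached. Then $x\in X_v$ and
\[
\dist(x,w)\le\rho_j+\max(0,D-\rho_j-\delta)\le t .
\]
Hence $|X_v|\ge K/D$ for every $v$. Let $S_{j+1}$ be a set of size at most $\lambda D|S_j|/K$ that meets all the sets $X_v$.

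Finally, $S_{k-1}$ is $t$-dominating, so $K\le D|S_{k-1}|\le n(\lambda D/K)^{k-1}$, as required.
\end{proof}

The lower bound has two ingredients. The first is a graph of diameter at most $D$ with many {\em terminals}, in which no node is close to more than $k$ of them. The second is a way of hiding one bit at each node, so that every terminal needs information about the bits close to it.

For positive integers $q,k,D$, and for $1\le i\le k+1$, let $d_i=\lfloor D/2^{i-1}\rfloor$ and $a_i=d_i-d_{k+1}$. The nodes of the graph $H(q,k,D)$ are the vectors $h$ of $q$ nonnegative integers such that, for each $1\le i\le k+1$, fewer than $i$ coordinates of $h$ exceed $a_i$. As $a_{k+1}=0$, at most $k$ coordinates are positive. Two distinct vectors are adjacent if they differ by at most 1 in every coordinate. An edge {\em carries} a coordinate if that coordinate is positive in at least one of its ends. The terminal $x_c$, for $1\le c\le q$, has $a_1$ in coordinate $c$ and 0 elsewhere.

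\begin{lemma}\label{vectors}
The graph $H(q,k,D)$ has at most $(qD+1)^k$ nodes and diameter at most $D$, and $\dist(x_c,h)\ge a_1-h_c$ for all $c$ and $h$. If $2^k$ divides $D$, this remains true after deleting the edges that carry more than $k$ coordinates.
\end{lemma}

\begin{proof}
Only the bounds on the diameter need proof. For positive $i',i''$ with $i'+i''=i\le k+1$ we have
\begin{equation}\label{halving}
d_{i'}+d_{i''}-D\le d_{i-1},
\end{equation}
since the left side equals $d_{i-1}$ if $i'$ or $i''$ is 1, and is at most 0 otherwise.

Given nodes $h$ and $h'$, define vectors $g^0=h,g^1,\dots,g^D=h'$ by
\[
g^j_c=\max\big(h_c-j,\;h'_c-(D-j),\;0\big).
\]
Consecutive vectors differ by at most 1 in each coordinate, so it is enough to show that each $g^j$ is a node. Suppose that $i$ of its coordinates exceed $a_i$. Say that $i'$ of them satisfy $h_c-j>a_i$, so that the other $i''=i-i'$ satisfy $h'_c-(D-j)>a_i$. Both $i'$ and $i''$ are positive, because $h$ and $h'$ are nodes. The $i'$th largest coordinate of $h$ is at most $a_{i'}$, so $a_{i'}-j\ge a_i+1$. Likewise $a_{i''}-(D-j)\ge a_i+1$. Adding these gives $d_{i'}+d_{i''}-D\ge2d_i+2>d_{i-1}$, contrary to (\ref{halving}).

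Now let $2^k$ divide $D$. A coordinate that is positive in $g^j$ or $g^{j+1}$ satisfies $h_c\ge j+1$ or $h'_c\ge D-j$. If there were $k+1$ such coordinates, the same reasoning would give positive $i',i''$ with sum $k+1$ and $a_{i'}+a_{i''}\ge D+1$. Then $d_{i'}+d_{i''}-D\ge2d_{k+1}+1>d_k$, again contrary to (\ref{halving}).
\end{proof}

For the second ingredient, let $m$ and $s$ satisfy $s(2m)^2<(s-1)^{s-1}$. In a port numbering of the clique on $[s]$, the {\em signature} of a node lists the ports at the other ends of its edges, in the order of its own ports. In a random numbering, a signature is uniform over $(s-1)^{s-1}$ values. By the union bound, there are $2m$ numberings $\Gamma_{v,j}$, for $v\in[m]$ and $j\in\{0,1\}$, such that no node has the same signature in two of them. Fix such numberings.

Let $H$ be a connected port-numbered graph with at least two nodes, named by distinct elements of $[m]$. Let $\omega$ assign a bit $\omega_v$ to each node. The graph $G(H,\omega)$ has the nodes $(v,j,u)$, where $v$ is a node of $H$, $j\in\{0,1\}$ and $u\in[s]$. Two distinct nodes are adjacent if their first coordinates are equal or adjacent in $H$. The $s$ nodes with given $v$ and $j$ form the {\em cell} $(v,j)$. Edges inside this cell are numbered according to $\Gamma_{v,j\oplus\omega_v}$. The port at $(v,j,u)$ leading to a node $(v',j',u')$ of another cell is
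\[
s-1+s\iota+u',\qquad\text{where }\iota=
\begin{cases}
0&\text{if }v'=v,\\
1+2p+(j\oplus j')&\text{if port $p$ of $H$ leads from $v$ to $v'$.}
\end{cases}
\]
A walk in $G(H,\omega)$ {\em projects} to a walk in $H$, obtained by keeping first coordinates and skipping the steps that do not change them. The construction has the following properties.
\begin{enumerate}
\item[(G1)] $G(H,\omega)$ has the same diameter as $H$, and election index 1. Indeed, a node reads $u$ from the other end of its edge with port $s-1$, and its signature then distinguishes it from all other nodes with the same $u$.
\item[(G2)] The view $\cB^{r+1}((x,j,u))$ is determined by $j$, $u$, the view $\cB^{r+1}(x)$ in $H$, and the pair $(v,\omega_v)$ at the end of each walk of length at most $r$ from $x$ in $H$. Indeed, names and bits affect only edges inside cells, and a walk of length $r+1$ starts any such edge after at most $r$ steps.
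\item[(G3)] The port sequence of a walk determines that of its projection. For fixed $H$, it also determines the first cell of the walk from the last one, independently of $\omega$.
\item[(G4)] The map $(v,j,u)\mapsto(v,1-j,u)$ is a port-preserving isomorphism from $G(H,\omega)$ to $G(H,\bar\omega)$, where $\bar\omega$ has all bits flipped.
\end{enumerate}

\begin{theorem}\label{lb3}
The following bounds hold, even for graphs of election index 1.
\begin{enumerate}
\item $A^*(n,D,t)\ge\gamma\,n^{1/k}/(D\log n)-2\log n$, for an absolute constant $\gamma>0$.
\item Fix $\varepsilon>0$. If $t\le(1-2^{-k}-\varepsilon)D$ and $D\le n/\log^2n$, then $A^*(n,D,t)=\Omega\big(D(n/D)^{1/k}/\log^3n\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $s=\lceil\log n\rceil$ and $m=\lfloor n/(2s)\rfloor$. These satisfy the condition above, and the graphs $G(H,\omega)$ have at most $n$ nodes. Fix an algorithm with advice of size at most $b$. By (G1), it must work in time $t+1$ in $G(H,\omega)$ whenever $H$ has diameter at most $D$.

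\smallskip
1. Let $q=\lfloor m^{1/k}/(2D)\rfloor$. We show that $b\ge q/k-\log n-1$. This gives the bound, because $k(2s)^{1/k}=O(\log n)$ for $1\le k\le1+\log n$.

We may assume $q\ge1$. Let $H=H(q,k,D)$, with any port numbering. It has at most $m$ nodes. Since $D<2^k(D-t)$, we have $t<D-\lfloor D/2^k\rfloor=a_1$. By Lemma \ref{vectors}, a node $h$ within distance $t$ of $x_c$ has $h_c>0$. So each node is within distance $t$ of at most $k$ terminals.

Choose $\omega$ uniformly at random. Fix an advice string $\alpha$ and a cell $Q$. For a view $\cB$ at depth $t+1$, take the output of the algorithm on $\alpha$ and $\cB$, and trace it backwards from $Q$, using (G3). Let $f(\cB)$ be the cell obtained, if there is one. Let $E_c$ be the event that
\[
f\big(\cB^{t+1}((x_c,j,0))\big)=(x_c,j)\qquad\text{for both }j=0\text{ and }j=1 .
\]
If the algorithm with advice $\alpha$ elects a leader in $Q$, then all events $E_c$ occur. By (G2), $E_c$ depends only on the bits within distance $t$ of $x_c$. By (G4), flipping all bits exchanges the two views in the definition of $E_c$. So $E_c$ cannot hold for both $\omega$ and $\bar\omega$, and $\Pr[E_c]\le1/2$.

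By Proposition \ref{shearer}, the pair $(\alpha,Q)$ serves at most a fraction $2^{-q/k}$ of all $\omega$. Every $\omega$ is served by some pair, and there are at most $2^{b+1}n$ pairs. Hence $b\ge q/k-\log n-1$.

\smallskip
2. Constants may now depend on $\varepsilon$. Since $t\ge(1-2^{1-k})D$, we have $2^k\le1/\varepsilon$. Let $C$ be a large constant. For $D<C\log n$ the bound follows from part 1, so assume $D\ge C\log n$.

Let $D_0$ be a multiple of $2^k$ between $4/\varepsilon$ and $5/\varepsilon$, and let $L=\lfloor D/(D_0+1)\rfloor$. Take $H(q,k,D_0)$, for which $a_1=(1-2^{-k})D_0$. Delete the edges carrying more than $k$ coordinates, and replace each remaining edge by a path of length $L$, called a {\em thread}. A thread carries the same coordinates as its edge. The resulting graph $H$ has diameter at most $(D_0+1)L\le D$ and has $O(q^kL)$ nodes. So we can keep its size at most $m$ with
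\[
q=\Theta\Big(\Big(\frac{n}{D\log n}\Big)^{1/k}\Big),
\]
which tends to infinity. Fix the ports at the original nodes. At each inner node of a thread, assign ports 0 and 1 by an independent fair coin. We consider the graph $G(H,0)$, in which all bits $\omega_v$ are zero.

An {\em exit} of $c$ is a thread from a vector with $h_c=1$ to a vector with $h_c=0$. Its {\em word} is the sequence of the $L-1$ outgoing ports at its inner nodes, in this direction. For large $C$ we have $L\ge4\log n+2$, and the distance from $x_c$ to any exit of $c$ is at least
\[
(a_1-1)L\ge(1-2^{-k}-\varepsilon/2)D-D_0>t+1 .
\]

Fix $\alpha$ and a cell $Q=(y,j)$, and choose a thread containing $y$. Consider any of the at least $q-k$ coordinates $c$ that this thread does not carry. Take the output of $(x_c,0,0)$ with advice $\alpha$, project it by (G3), and reduce it. Let $E_c$ be the event that the result has at most $n$ edges and contains the word of some exit of $c$ as consecutive outgoing ports.

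A reduced walk cannot turn back inside a thread. So a reduced walk from $x_c$ to $y$ traverses an entire exit of $c$. Hence all these events $E_c$ occur if the algorithm with advice $\alpha$ elects a leader in $Q$.

By (G2), the output depends only on the coins within distance $t+1$ of $x_c$, so it is independent of the words of the exits of $c$. There are at most $n$ exits and at most $n$ positions in the sequence. Therefore $\Pr[E_c]\le n^22^{-(L-1)}\le2^{-L/2}$. Moreover, $E_c$ depends only on coins on threads that carry $c$, so each coin affects at most $k$ events. As in part 1, Proposition \ref{shearer} gives
\[
b\ge\frac{(q-k)L}{2k}-\log n-1=\Omega\Big(D\Big(\frac{n}{D\log n}\Big)^{1/k}\Big).
\]
\end{proof}

The last time to consider is exactly $D+\phi$. A node has then seen every other node, but it cannot tell a ring from a segment of a longer ring.

\begin{theorem}\label{lb4}
Consider an algorithm that performs election in time $d+1$ in every graph of election index 1 and diameter $d$, for all $d\le D$. It uses at least $D$ different advice strings on these graphs, and hence advice of size $\Omega(\log D)$.
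\end{theorem}

\begin{proof}
Suppose that it uses fewer than $D$ strings. Let $m$ be large in terms of $D$, and then choose $s$ with $s(2m)^2<(s-1)^{s-1}$. For $1\le d\le D$ and a set $W=\{w_0<\dots<w_{2d}\}\subseteq[m]$, let $H_W$ be the ring with nodes $w_0,\dots,w_{2d}$ in clockwise order, where port 0 leads clockwise. By (G1), the graph $G_W=G(H_W,0)$ has election index 1 and diameter $d$.

The {\em shift} of an output is the number of clockwise steps of its projection minus the number of counterclockwise steps. By (G3), it depends only on the port sequence. Color $W$ by the advice given to $G_W$, together with the shift of the output of $(w_d,0,0)$ modulo $(2D+1)!$. The number of colors is bounded in terms of $D$ alone. By Ramsey's theorem, for large $m$ there are $z_0<\dots<z_{2D}$ such that, for each $d$, all subsets of $\{z_0,\dots,z_{2D}\}$ of size $2d+1$ have the same color. Two values $d<d'$ have the same advice in their colors.

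Let $W'=\{z_0,\dots,z_{2d'}\}$. By (G2), the node $(z_d,0,0)$ has the same view at depth $d+1$ in $G_{W'}$ as in $G_{\{z_0,\dots,z_{2d}\}}$. Likewise, $(z_{d+1},0,0)$ has the same view at depth $d+1$ in $G_{W'}$ as in $G_{\{z_1,\dots,z_{2d+1}\}}$. All three graphs get the same advice. So in $G_{W'}$ both nodes stop by round $d+1$, with the outputs that they give in the smaller graphs. Their shifts are equal modulo $2d'+1$, and they start over different nodes of the ring. Their paths therefore end at different nodes, a contradiction.
\end{proof}

\section{Conclusion}

Election in minimum time needs $\Theta(n\log(n/\phi))$ bits of advice, for every election index up to $n/5$. As the extra time $t$ grows from 0 to $D$, the exponent of $n$ in the size of advice passes through $1,\frac12,\frac13,\dots$, with one step each time $D-t$ is halved.

Three gaps remain. The bounds on $A^*(n,D,t)$ differ by polylogarithmic factors. When $D$ is more than polylogarithmic and $t/D$ approaches a threshold $1-2^{-k}$ from below, or approaches 1, they differ by a further factor of at most $D^2$. Finally, we have not determined $A(n,\phi,t)$ when $\phi<\min(2t+1,3\log n)$ or $\phi+t>n/5$.

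\end{document}
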